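\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\CYL}{CYL}
\DeclareMathOperator{\MAP}{MAP}
\newcommand{\SFS}{\mathrm{Subdiv}}
\newcommand{\JA}{\mathrm{JoinAdm}^\circ}
\newcommand{\SFScat}{\mathbf{Subdiv}}
\newcommand{\JAcat}{\mathbf{JoinAdm}^\circ}

\begin{document}

\title[The mapping cylinder bijection]{A short proof of the mapping cylinder
bijection for lower Eulerian posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stapledon proved that the non-Hausdorff mapping cylinder identifies strong formal
subdivisions with lower Eulerian posets that carry a rank function and a
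non-minimal join-admissible element. We give a short proof in which both
directions are read off from one partition of an interval of the cylinder. The
argument also gives the corresponding isomorphism of categories and the extension
to locally Eulerian posets.
\end{abstract}

\maketitle

\section{Introduction}

The faces of a polytope, the cells of a polyhedral subdivision, and the cones of a
fan all form \emph{lower Eulerian} posets: there is a least element and a rank
function, and even and odd ranks occur equally often in each interval with more
than one element. Subdividing a polytope produces a map between two such posets,
which sends a cell to the smallest face containing it. Stanley axiomatized maps of
this kind in \cite[Definition~7.4]{Stanley92}. We work with the variant due to Katz
and Stapledon \cite[Definition~3.17]{KS}, called a \emph{strong formal subdivision}
(see Definition~\ref{def:sfs}). For related notions and their use in the study of
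the $cd$-index, see \cite{EK,DKT}.

Stapledon discovered that a strong formal subdivision can be stored in a single
poset. Call an element $q$ of a poset \emph{join-admissible} if it has a least upper
bound $z\vee q$ with every element $z$. Write $\SFS$ for the set of strong formal
subdivisions between lower Eulerian posets with chosen rank functions. Write $\JA$
for the set of triples $(\Gamma,\rho_\Gamma,q)$ made up of a lower Eulerian poset, a
rank function, and a join-admissible element $q\neq\hat0_\Gamma$. Our purpose is to
give a simpler proof of the main theorem of \cite{StaLE}.

\begin{theorem}[{\cite[Theorem~1.1]{StaLE}}; see Theorem~\ref{thm:bijection}]
\label{thm:intro1}
The sets $\SFS$ and $\JA$ are in canonical bijection.
\end{theorem}

A subdivision $\sigma\colon X\to Y$ goes to its non-Hausdorff mapping cylinder, a
poset on $X\sqcup Y$ defined by Barmak and Minian \cite[Definition~3.6]{BM}. A triple
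goes to the map $x\mapsto x\vee q$. Applications to Kazhdan--Lusztig--Stanley theory
are given in \cite{StaKLS}. Both sets are the objects of natural categories, and we
also reprove the following refinement.

\begin{theorem}[{\cite[Theorem~1.2]{StaLE}}; see Theorem~\ref{thm:functorial}]
\label{thm:intro2}
The bijection extends to an isomorphism of categories $\SFScat\cong\JAcat$.
\end{theorem}

The only earlier proof that we know is the original one \cite[Section~5]{StaLE}. It
treats the two directions separately, and each of them relies on a second
characterization of strong formal subdivisions \cite[Lemma~3.18]{KS}. Its longest
step is to show that $x\mapsto x\vee q$ is strongly surjective. This is done by
lifting a saturated chain, one element at a time, through intervals of rank two
\cite[Lemma~5.2]{StaLE}.

We instead partition an interval $[x,y]$ of the cylinder according to the value of
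$z\vee q$, and deal with alternating sums first. The sums over the intervals vanish
exactly when the sums over the blocks do, and the latter is the equation that defines
a strong formal subdivision. In particular, every block then meets $X$. Strong
surjectivity follows at once, because an element of largest rank in the part of a
block lying in $X$ is covered by the top of the block. No chains are lifted, the two
directions are proved together (Proposition~\ref{prop:key}), and nothing about
subdivisions is quoted beyond their definition. The same blocks replace the
restriction and parity lemmas used in \cite{StaLE} for Theorem~\ref{thm:intro2}.

The statements, the two constructions, and the order-theoretic check that they are
inverse to each other are Stapledon's. Grouping the elements of an interval by their
join with a fixed element is the idea of a standard proof of Weisner's theorem on
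M\"obius functions (see \cite{Weisner} and, for the statement,
\cite[Corollary~3.9.3]{EC1}). Step~1 of Proposition~\ref{prop:key} is that argument,
and is a form of the inversion behind \cite[Lemma~3.18]{KS}. Dornian, Katz and Tsang
also sum over an interval fiber by fiber, in a different poset glued along a
subdivision \cite[Section~4.1]{DKT}. What we add is the use of one partition for the
whole theorem, and in particular for strong surjectivity.

Section~\ref{sec:background} contains the definitions. The results are stated
precisely in Section~\ref{sec:statements} and proved in Section~\ref{sec:proof}.
Section~\ref{sec:general} treats locally Eulerian posets, and explains why we do not
include the analogue for $CW$-posets.

\medskip
\noindent\emph{Notation and conventions}: Posets are finite and nonempty. We write
$\hat0_B$ for the least element of $B$ when there is one, and
$B_{\ge z}=\{z'\in B: z'\ge z\}$. As in \cite{StaLE}, sets are identified with their
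copies in a disjoint union.

\section{Background}\label{sec:background}

A \emph{rank function} on a poset $B$ is a map $\rho_B\colon B\to\mathbb Z$ that
increases by exactly $1$ along each cover relation. Such a function is strictly
increasing. For $S\subset B$, put
\[
\chi_B(S)=\sum_{z\in S}(-1)^{\rho_B(z)}.
\]
A poset with a rank function is \emph{locally Eulerian} if $\chi_B([z,z'])=0$ whenever
$z<z'$, and \emph{lower Eulerian} if it also has a least element. The rank function is
always part of the data, and it need not vanish at $\hat0_B$.

Let $\sigma\colon X\to Y$ be an order-preserving map between locally Eulerian posets.
For $x\in X$ and $y\in Y$ with $\sigma(x)\le y$, put
\[
F_\sigma(x,y)=\{x'\in X : x'\ge x,\ \sigma(x')=y\}.
\]
The notation $F_\sigma(x,y)$ is used only for such pairs.

\begin{definition}[{\cite[Definition~3.17]{KS}, \cite[Definition~3.5]{StaLE}}]
\label{def:sfs}
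An order-preserving surjection $\sigma\colon X\to Y$ is a \emph{strong formal
subdivision} if, whenever $\sigma(x)\le y$,
\begin{gather}
\max\{\rho_X(x'):x'\in F_\sigma(x,y)\}=\rho_Y(y), \tag{R}\label{R}\\
\chi_X(F_\sigma(x,y))=(-1)^{\rho_Y(y)}. \tag{E}\label{E}
\end{gather}
\end{definition}

The cited papers state \eqref{R} in two halves. They ask that $\sigma$ be
\emph{rank-increasing}, meaning that $\rho_X(x)\le\rho_Y(\sigma(x))$ for all $x$, and
\emph{strongly surjective}, meaning that $\sigma$ is onto and each $F_\sigma(x,y)$
has an element of rank $\rho_Y(y)$. The two formulations agree because
$x\in F_\sigma(x,\sigma(x))$. We say that $\sigma$ satisfies \eqref{R} or \eqref{E}
if that condition holds for all pairs. Note that \eqref{E} forces $F_\sigma(x,y)$ to
be nonempty.

\begin{definition}[{\cite[Definition~3.6]{BM}}]
The \emph{non-Hausdorff mapping cylinder} $\Cyl(\sigma)$ of an order-preserving map
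$\sigma\colon X\to Y$ is the poset on $X\sqcup Y$ that keeps the orders of $X$ and
$Y$, and whose only other relations are $x<y$ for $x\in X$ and $y\in Y$ with
$\sigma(x)\le y$.
\end{definition}

Following \cite{StaLE}, we let $\rho_{\Cyl(\sigma)}$ be the function equal to
$\rho_X$ on $X$ and to $\rho_Y+1$ on $Y$. We use it to define $\chi_{\Cyl(\sigma)}$,
whether or not it is a rank function.

\section{Subdivisions and mapping cylinders}\label{sec:statements}

\subsection{The bijection}

For $\sigma\colon X\to Y$ in $\SFS$, set
\[
\CYL(\sigma)=(\Cyl(\sigma),\rho_{\Cyl(\sigma)},\hat0_Y).
\]
For $(\Gamma,\rho_\Gamma,q)$ in $\JA$, set $Y=\Gamma_{\ge q}$ and
$X=\Gamma\smallsetminus Y$, with $\rho_X=\rho_\Gamma|_X$ and
$\rho_Y=\rho_\Gamma|_Y-1$, and define
\[
\MAP(\Gamma,\rho_\Gamma,q)\colon X\to Y,\qquad x\mapsto x\vee q.
\]

\begin{theorem}\label{thm:bijection}
These rules define maps $\CYL\colon\SFS\to\JA$ and $\MAP\colon\JA\to\SFS$, and each
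is the inverse of the other.
\end{theorem}

\begin{example}[cf.\ {\cite[Example~4.1]{StaLE}}]\label{ex:square}
Subdivide a segment $ab$ at an interior point $m$. Then
$X=\{\emptyset,a,m,b,am,mb\}$, and the cylinder is the face lattice of a
quadrilateral $Q$ with vertices $a,m,b,q$ in cyclic order. The faces of the segment
appear as $Y=\{q,qa,qb,Q\}$. Sorting the faces $z$ of $Q$ by $z\vee q$ gives the
blocks
\[
\{\emptyset,q\},\qquad\{a,qa\},\qquad\{b,qb\},\qquad\{m,am,mb,Q\}.
\]
Each block has alternating sum zero, which is \eqref{E} for $x=\emptyset$.
\end{example}

\subsection{The functorial bijection}

To form the categories, one needs the following fact from \cite[Remark~3.30]{KS}.
We include a direct proof.

\begin{lemma}
Identity maps and composites of strong formal subdivisions are strong formal
subdivisions.
\end{lemma}

\begin{proof}
For an identity map, $F(x,y)=\{y\}$. If $\sigma\colon X\to Y$ and
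$\tau\colon Y\to Z$ are strong formal subdivisions, then $\tau\sigma$ is an
order-preserving surjection, and
\[
F_{\tau\sigma}(x,w)=\bigsqcup_{y\in F_\tau(\sigma(x),w)}F_\sigma(x,y).
\]
Taking the largest rank gives \eqref{R}, and taking $\chi_X$ gives \eqref{E}.
\end{proof}

The category $\SFScat$ has objects $\SFS$. A morphism from $\sigma\colon X\to Y$ to
$\sigma'\colon X'\to Y'$ is a pair of strong formal subdivisions
$\phi_1\colon X\to X'$ and $\phi_2\colon Y\to Y'$ with $\phi_2\sigma=\sigma'\phi_1$.

The category $\JAcat$ has objects $\JA$. A morphism from $(\Gamma,\rho_\Gamma,q)$ to
$(\Gamma',\rho_{\Gamma'},q')$ is a strong formal subdivision
$\phi\colon\Gamma\to\Gamma'$ such that $\phi(q)=q'$ and
\begin{equation}\label{eq:join}
\phi(z\vee q)=\phi(z)\vee q'\qquad\text{for all }z\in\Gamma.
\end{equation}
For $z\ge q$, equation \eqref{eq:join} follows from $\phi(q)=q'$, so it makes no
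difference that \cite{StaLE} imposes it only for $z\not\ge q$.

\begin{theorem}\label{thm:functorial}
The rules $(\phi_1,\phi_2)\mapsto\phi_1\sqcup\phi_2$ and
$\phi\mapsto(\phi|_X,\phi|_Y)$ extend $\CYL$ and $\MAP$ to mutually inverse functors
between $\SFScat$ and $\JAcat$.
\end{theorem}

\section{Proof of main results}\label{sec:proof}

Let $\sigma\colon X\to Y$ be an order-preserving map between locally Eulerian posets,
and write $\Gamma=\Cyl(\sigma)$. For $x\in X$ and $v\in Y$ with $\sigma(x)\le v$,
define the \emph{block}
\[
C(x,v)=F_\sigma(x,v)\cup\{v\}\subset\Gamma.
\]
Since $\rho_\Gamma(v)=\rho_Y(v)+1$, condition \eqref{E} for the pair $(x,v)$ says
exactly that $\chi_\Gamma(C(x,v))=0$. By the definition of the cylinder, an interval
from $x\in X$ to $y\in Y$ is partitioned into blocks:
\begin{equation}\label{eq:partition}
[x,y]=\bigsqcup_{\sigma(x)\le v\le y}C(x,v).
\end{equation}

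\begin{proposition}\label{prop:key}
The map $\sigma$ satisfies \eqref{E} and \eqref{R} if and only if $\rho_\Gamma$ is a
rank function that makes $\Gamma$ locally Eulerian.
\end{proposition}

\begin{proof}
An interval of $\Gamma$ with both ends in $X$, or both ends in $Y$, is an interval of
$X$ or of $Y$. So only intervals and cover relations from $x\in X$ to $y\in Y$ need
to be considered.

\emph{Step 1: \eqref{E} holds if and only if $\chi_\Gamma([x,y])=0$ for all such
intervals.} If $\chi_\Gamma$ vanishes on all blocks, then it vanishes on $[x,y]$ by
\eqref{eq:partition}. Otherwise, choose $x$ and then a minimal $y$ with
$\chi_\Gamma(C(x,y))\ne0$. By \eqref{eq:partition},
$\chi_\Gamma([x,y])=\chi_\Gamma(C(x,y))\neq0$.

\emph{Step 2: given \eqref{E}, condition \eqref{R} holds if and only if $\rho_\Gamma$
is a rank function.} Observe that
\[
y\text{ covers }x\iff F_\sigma(x,y)=\{x\}.
\]
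Indeed, either side forces $\sigma(x)=y$, and then $[x,y]=F_\sigma(x,y)\cup\{y\}$.
Thus if \eqref{R} holds and $y$ covers $x$, then $\rho_X(x)=\rho_Y(y)$, that is,
$\rho_\Gamma(y)=\rho_\Gamma(x)+1$. Conversely, suppose that $\rho_\Gamma$ is a rank
function. Any $F_\sigma(x,y)$ is nonempty by \eqref{E}, so it has an element $x'$ of
largest rank. Then $F_\sigma(x',y)=\{x'\}$. Hence $y$ covers $x'$ and
$\rho_X(x')=\rho_Y(y)$, which is \eqref{R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Let $\sigma\colon X\to Y$ be in $\SFS$, and put $\Gamma=\Cyl(\sigma)$ and
$q=\hat0_Y$. By Proposition~\ref{prop:key}, $\Gamma$ is locally Eulerian with rank
function $\rho_\Gamma$. Its least element is $\hat0_X\neq q$, since each element of
$Y$ has the form $\sigma(x)>x$. We have $\Gamma_{\ge q}=Y$, so $x\vee q=\sigma(x)$
for $x\in X$ and $y\vee q=y$ for $y\in Y$. Hence $\CYL(\sigma)\in\JA$ and
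$\MAP(\CYL(\sigma))=\sigma$.

Now let $(\Gamma,\rho_\Gamma,q)\in\JA$, and put
$\sigma=\MAP(\Gamma,\rho_\Gamma,q)\colon X\to Y$. Here $X$ is a lower order ideal
containing $\hat0_\Gamma$, and $Y$ is an upper order ideal with least element $q$, so
both are lower Eulerian. The map $\sigma$ is order-preserving, and for $x\in X$ and
$y\in Y$ we have $x\le y$ if and only if $x\vee q\le y$. Therefore
\[
(\Gamma,\rho_\Gamma,q)=(\Cyl(\sigma),\rho_{\Cyl(\sigma)},\hat0_Y).
\]
By Proposition~\ref{prop:key}, $\sigma$ satisfies \eqref{E} and \eqref{R}. It is
surjective because $F_\sigma(\hat0_\Gamma,y)$ is nonempty for every $y\in Y$. Hence
$\sigma\in\SFS$ and $\CYL(\sigma)=(\Gamma,\rho_\Gamma,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functorial}]
Let $\sigma\colon X\to Y$ and $\sigma'\colon X'\to Y'$ correspond to
$(\Gamma,\rho_\Gamma,q)$ and $(\Gamma',\rho_{\Gamma'},q')$.

\emph{Step 1: a morphism $\phi\colon\Gamma\to\Gamma'$ sends $Y$ into $Y'$ and $X$
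into $X'$.} The first claim follows from $\phi(q)=q'$. Suppose that $x\in X$ and
$\phi(x)\ge q'$. Then \eqref{eq:join} gives $\phi(z\vee q)=\phi(z)$ for all $z\ge x$,
so $\phi$ is constant on each block $C(x,v)=\{z\ge x: z\vee q=v\}$. Thus
$F_\phi(x,\phi(x))$ is a disjoint union of blocks, and $\chi_\Gamma$ vanishes on it.
This contradicts \eqref{E} for $\phi$.

\emph{Step 2: for maps $\phi_1\colon X\to X'$ and $\phi_2\colon Y\to Y'$, the pair
$(\phi_1,\phi_2)$ is a morphism if and only if $\phi=\phi_1\sqcup\phi_2$ is.}
Equation \eqref{eq:join} holds trivially on $Y$, and on $X$ it reads
$\phi_2\sigma=\sigma'\phi_1$. We may therefore assume it. Then $\phi$ is an
order-preserving surjection if and only if $\phi_1$ and $\phi_2$ are: for the mixed
relations, $\sigma(x)\le y$ implies
$\sigma'(\phi_1(x))=\phi_2(\sigma(x))\le\phi_2(y)$. We may assume this too. Then
$\phi(q)=q'$, because an order-preserving surjection preserves least elements.

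It remains to compare \eqref{R} and \eqref{E}. For $\phi(z)\le w$ we have
\[
F_\phi(z,w)=
\begin{cases}
F_{\phi_1}(z,w)&\text{if }w\in X',\\
F_{\phi_2}(z\vee q,w)&\text{if }w\in Y'.
\end{cases}
\]
In the first case $z\in X$. In the second, $\phi_2(z\vee q)\le w$ by
\eqref{eq:join}, and an element of $Y$ lies above $z$ exactly when it lies above
$z\vee q$. Every set $F_{\phi_1}(x,w)$ and $F_{\phi_2}(y,w)$ occurs on the right.
Raising the ranks on both $Y$ and $Y'$ by $1$ affects neither \eqref{R} nor
\eqref{E}. So these conditions hold for $\phi$ if and only if they hold for $\phi_1$
and $\phi_2$.

By the two steps, gluing and restriction are inverse bijections on morphisms. Both
preserve identities and composition.
\end{proof}

\section{Generalizations and further remarks}\label{sec:general}

\subsection{Locally Eulerian posets}

Proposition~\ref{prop:key} does not involve least elements, so it also yields the
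extension outlined in \cite[Section~8.1]{StaLE}. Consider triples
$(\Gamma,\rho_\Gamma,I)$ in which $\Gamma$ is locally Eulerian, $I$ is an upper order
ideal containing no minimal element of $\Gamma$, and $I\cap\Gamma_{\ge z}$ has a
least element $z\vee I$ for each $z\in\Gamma$. A morphism of triples is a strong
formal subdivision $\phi$ with $\phi^{-1}(I')=I$ and
$\phi(z\vee I)=\phi(z)\vee I'$ for all $z$.

\begin{theorem}
The rule $\sigma\mapsto(\Cyl(\sigma),\rho_{\Cyl(\sigma)},Y)$ gives an isomorphism
from the category of strong formal subdivisions $\sigma\colon X\to Y$ of locally
Eulerian posets, with commutative squares of strong formal subdivisions as morphisms,
to the category of these triples. The inverse sends a triple to the map
$\Gamma\smallsetminus I\to I$, $x\mapsto x\vee I$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:bijection} with $I$ and $z\vee I$ in place of
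$\Gamma_{\ge q}$ and $z\vee q$, replacing the statements about least elements by the
following two. If $\sigma$ is surjective, then each element of $Y$ has the form
$\sigma(x)>x$, so it is not minimal in $\Cyl(\sigma)$. Conversely, each $y\in I$ lies
above a minimal element $x\notin I$ of $\Gamma$, and $F_\sigma(x,y)\ne\emptyset$ by
\eqref{E}, so $\sigma$ is surjective. In the proof of
Theorem~\ref{thm:functorial}, Step~1 is now part of the definition of a morphism,
and Step~2 applies with the sentence about $\phi(q)$ deleted.
\end{proof}

\subsection{$CW$-posets}

A separate topological statement is made in \cite[Theorem~1.4]{StaLE}. It asserts in
particular that, if $\Gamma$ and $\Gamma_{\ge q}$ are face posets of regular
$CW$-complexes, then for each $y>q$ the cells $x\in X$ with $\sigma(x)\le y$ form a
ball whose boundary consists of those with $\sigma(x)<y$. We have not included this
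statement because it needs an additional hypothesis. The following remark, which is
independent of everything above, uses a well-known pathology of non-PL spheres
(cf.\ \cite{Glaser}).

\begin{remark}
Let $H$ be a triangulated Poincar\'e homology $3$-sphere, let $T$ be one of its closed
tetrahedra, and let $A$ be $H$ with the interior of $T$ removed. By the double
suspension theorem \cite{Cannon}, the join $S^1\star H$ is homeomorphic to $S^5$.
Triangulate $S^1$, and take as cells the simplices of $S^1\star A$, the single
$5$-cell $q=S^1\star T$, and a $6$-cell attached to $S^1\star H$ by a homeomorphism.
Let $\Gamma$ be the face poset, including the empty cell. Then $q$ is
join-admissible, being a coatom, and $\Gamma_{\ge q}$ is the face poset of a point.
The assertion above would make $S^1\star A$ a ball with boundary
$S^1\star\partial T$. But
\[
(S^1\star A)\smallsetminus(S^1\star\partial T)\cong\mathbb R^2\times(H\smallsetminus T)
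\]
has fundamental group $\pi_1(H)\ne1$, so it is not an open ball. The step that fails
is the appeal to the generalized Schoenflies theorem in \cite[Lemma~7.34]{StaLE},
which requires a locally flat embedding.
\end{remark}

\begin{thebibliography}{Stap25b}

\bibitem[BM08]{BM}
J.~A. Barmak and E.~G. Minian, \emph{Simple homotopy types and finite spaces},
Adv. Math. \textbf{218} (2008), 87--104.

\bibitem[Can79]{Cannon}
J.~W. Cannon, \emph{Shrinking cell-like decompositions of manifolds. Codimension
three}, Ann. of Math. (2) \textbf{110} (1979), 83--112.

\bibitem[DKT20]{DKT}
P.~Dornian, E.~Katz, and L.~H. Tsang, \emph{Poset subdivisions and the mixed
$cd$-index}, arXiv:2001.01875.

\bibitem[EK07]{EK}
R.~Ehrenborg and K.~Karu, \emph{Decomposition theorem for the cd-index of
Gorenstein* posets}, J. Algebraic Combin. \textbf{26} (2007), 225--251.

\bibitem[Gla71]{Glaser}
L.~C. Glaser, \emph{A proof of the most general polyhedral Schoenflies conjecture
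possible}, Pacific J. Math. \textbf{38} (1971), no.~2.

\bibitem[KS16]{KS}
E.~Katz and A.~Stapledon, \emph{Local $h$-polynomials, invariants of subdivisions,
and mixed Ehrhart theory}, Adv. Math. \textbf{286} (2016), 181--239.

\bibitem[Stan92]{Stanley92}
R.~P. Stanley, \emph{Subdivisions and local $h$-vectors}, J. Amer. Math. Soc.
\textbf{5} (1992), 805--851.

\bibitem[Stan12]{EC1}
R.~P. Stanley, \emph{Enumerative combinatorics, Volume 1}, second ed., Cambridge
University Press, 2012.

\bibitem[Stap25a]{StaLE}
A.~Stapledon, \emph{Subdivisions of lower Eulerian posets}, arXiv:2511.16608
(version of November 2025).

\bibitem[Stap25b]{StaKLS}
A.~Stapledon, \emph{Subdivisions of lower Eulerian posets and KLS theory},
arXiv:2511.16612.

\bibitem[Wei35]{Weisner}
L.~Weisner, \emph{Abstract theory of inversion of finite series}, Trans. Amer.
Math. Soc. \textbf{38} (1935), 474--484.

\end{thebibliography}

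\end{document}
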